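# Shift-Share Research Designs with General Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shock-based theory for shift-share regressions requires the controls to reproduce the confounders of the shocks exactly, or with an error that vanishes in large samples. We allow an error that does not vanish. The conventional estimator can then be inconsistent, but filtering the controls through the shares repairs it. With unrestricted residuals we find the optimal rate for every share matrix and noise level, and hence a necessary and sufficient condition for consistent estimation. When the noise is local to each observation, we give a confidence set that is valid without any shift-share structure in the controls and without a rank condition. In balanced designs its length has the optimal order however weak the controls are as proxies. For such controls this answers a question left open by Borusyak, Hull, and Jaravel (2022). For entirely unrestricted controls we show that the answer is negative.

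## 1 Introduction

Shift-share instrumental variable (SSIV) regressions nearly always include controls. Often the purpose is to absorb a confounder of the shocks. A researcher who fears that import shocks fall on low-skill industries may, for example, control for regional education. Such a control is only a noisy measure of the region's exposure to low-skill industries.

Existing theory leaves little room for this noise. Borusyak, Hull, and Jaravel (2022; hereafter BHJ) prove that SSIV is consistent when the confounders are observed at the shock level and their exposure-weighted sums are controlled for (their Proposition 4). They derive standard errors under a further restriction on the controls (their Proposition 5), and list inference with general controls as an open problem. Adão, Kolesár, and Morales (2019; hereafter AKM) allow latent confounders, but require the average variance of the noise to vanish.

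This paper removes that requirement. Observations with similar shares have the same confounder but different noise, so the shares can separate the two. With $L$ observations, $N$ shocks of comparable importance, and noise variance $\sigma^2$, we obtain the following rates with matching lower bounds.

| Relation between residuals and noise | Optimal rate |
|---|---|
| Unrestricted | $N^{-1/2}+\sigma\sqrt{N/L}$ |
| Each residual related only to its own noise | $N^{-1/2}+\min\{(\sigma^2/L)^{1/4},\ \sigma/(\kappa\sqrt L)\}$ |

The first line is a special case of a formula that holds for every share matrix. The second assumes that $\sigma\le1$ and that observations overlap in their exposure; $\kappa$ measures the strength of the controls as proxies. With strong proxies, noise of constant size costs nothing in rate, even when $N$ is proportional to $L$.

In the second setting we construct a confidence set that is valid with no condition on the first stage or on $\kappa$. For noise of constant size, its length adapts to $\kappa$ at the optimal rate. Under rank conditions we also give an asymptotically normal estimator and a standard error, which reduce to those of BHJ when there is no noise.

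Our analysis relates to several recent studies. Hahn et al. (2024) show that conventional SSIV essentially requires the expected instrument to be exactly linear in the controls, which is our case $\sigma=0$. Borusyak and Hull (2023) recenter the instrument using a specified assignment process. Gao and Xu (2026) remove latent confounders that align with the leading singular vectors of the share matrix; ours need not. Borusyak, Hull, and Munro (2026) derive minimax instruments when the design is known, and our optimal filter is in a similar spirit.

Several of our tools are borrowed. Grouping as a remedy for measurement error is used by Deaton (1985), and Devereux (2007) links it to the jackknife IV of Angrist, Imbens, and Krueger (1999). Schennach and Starck (2020) treat neighbors as repeated measurements. Our confidence set inverts an Anderson and Rubin (1949) test, of which Mikusheva and Sun (2022) study a jackknife version. The martingale treatment of linear-quadratic forms follows Kelejian and Prucha (2001).

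Section 2 presents the setting and two obstacles. Section 3 derives the optimal rates, Section 4 treats inference, and Section 5 concludes. Longer proofs are in the appendix.

## 2 Setting and Motivation

### 2.1 The Setting

We observe an outcome $y$, a treatment $x$, and an $L\times K$ matrix of controls $W$. We also observe shocks $g\in\mathbb R^N$ and a matrix $S$ of shares $s_{\ell n}\ge0$ with $\sum_ns_{\ell n}\le1$. The instrument is $z=Sg$, and
$$y=\beta x+\epsilon .$$
Any effect of the controls on the outcome is part of $\epsilon$. We hold fixed the shares and the regression weights $e_\ell$, which sum to one. The residual may be related to them in any way. Average exposure is $s_n=\sum_\ell e_\ell s_{\ell n}$.

To absorb the weights, multiply row $\ell$ of $y,x,W,S$ by $\sqrt{Le_\ell}$. All assumptions refer to the rescaled data. Let $G=SS'$, let $d_1\ge d_2\ge\cdots$ be the nonzero singular values of $S$, and let $P$ project on its column span. Then
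$$\operatorname{tr}G\le L,\qquad d_1^2\le L\max_ns_n. \tag{1}$$
The second bound holds because $\sum_\ell e_\ell(\sum_ns_{\ell n}t_n)^2\le\sum_ns_nt_n^2$.

Limits are taken along sequences of data-generating processes indexed by $L$, and all parameters may vary with $L$. BHJ's condition of many small shocks is equivalent to $\max_ns_n\to0$. We call a design *balanced* if weights are equal, $N\to\infty$, $\max_ns_n=O(1/N)$, and $\operatorname{tr}G/L$ is bounded away from zero. By (1), this implies $N=O(L)$.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\circ$ for the entrywise product. The constant $C\ge3$ is fixed, and $\lesssim$ hides factors that do not depend on $L$.

Let $\mathcal I$ be an information set containing $W$, $\epsilon$, and any latent confounders. Put $m=\mathbb E[g\mid\mathcal I]$ and $\tilde g=g-m$.

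**Assumption 1** *(Conditionally quasi-random shocks)*: $\operatorname{Var}(g\mid\mathcal I)\preceq CI$ and $\mathbb E\|\epsilon\|^2\le CL$.

**Assumption 2** *(Noisy controls)*: For some nonrandom $\mu$, the vector $\nu=W\mu-Sm$ satisfies $\mathbb E[\nu\nu']\preceq\sigma^2I$.

If $m_n=q_n'\mu$ and the exposure-weighted sums of $q_n$ are controls, as in BHJ, then $\sigma=0$. If instead $m=p\mu$ for latent confounders $p$, and $W=Sp+U$, then $\nu=U\mu$. Assumption 2 lets this noise be heteroskedastic, weakly correlated across observations, and arbitrarily related to $\epsilon$. Throughout we write
$$v=z-W\mu=S\tilde g-\nu .$$

### 2.2 Two Obstacles

Including $W$ in $\mathcal I$ makes the controls predetermined. BHJ do this for inference but not for consistency. Our first result shows that some restriction of this kind is needed, and that the conventional estimator can fail even with it.

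**Proposition 1.**

(a) Let $\alpha<1/3$. Suppose an interval has asymptotic coverage at least $1-\alpha$ along every sequence that satisfies the hypotheses of BHJ's Proposition 4. Then along one such sequence, with iid normal data, its length is not $o_p(1)$.

(b) There is a balanced design satisfying Assumptions 1 and 2, with iid normal noise, in which SSIV is inconsistent and the coverage of BHJ's interval tends to zero.

*Proof.* (a) Let $S=I$, $x=z=g$, and $y=\varepsilon$. The controls are a constant and $w=g+u$, where $g,u,\varepsilon$ are independent standard normal vectors. This baseline has $\beta=0$.

For any $\delta_L\to0$ consider instead
$$y=\delta_Lx-\delta_Lw+(\delta_L\iota u+\varepsilon),$$
where $\iota$ is a single independent random sign. The term in parentheses is independent of $g$ and uncorrelated with the controls, and its sample cross-moments with them vanish. So BHJ's hypotheses hold with $\beta=\delta_L$.

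When $\iota=1$ the data are those of the baseline. Under the baseline the interval therefore misses $\delta_L$ with probability at most $2\alpha+o(1)$. It thus contains both $0$ and $\delta_L$ with probability at least $1-3\alpha-o(1)$. The claim follows because $\delta_L$ may vanish arbitrarily slowly.

(b) Take $N\to\infty$ equal groups, each exposed to one shock. Let $p,\tilde g,u$ be independent standard normal vectors, and set $g=p+\tilde g$, $w=Sp+u$, $x=z$, and $\epsilon=Sp$. The SSIV error converges to $(1-\frac12)/(2-\frac12)=\frac13$, while the shock-level standard error is $O_p(N^{-1/2})$. ∎

The example in (b) satisfies BHJ's Assumption B4′, under which they show that their variance estimate is conservative. There is no conflict, since the failure comes from bias.

## 3 Estimation with Noisy Controls

We call $\delta$ a *lower bound* for a model if the model contains two processes, with the given shares and one control, whose values of $\beta$ are at least $\delta$ apart and whose data distributions are within total variation $1/4$. Every estimator then errs by at least $\delta/2$ with probability at least $3/8$ under one of them. Every set with coverage $1-\alpha$ under both has diameter at least $\delta$ with probability at least $3/4-2\alpha$. By Pinsker's inequality, a Kullback–Leibler (KL) divergence of at most $1/8$ suffices.

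### 3.1 Unrestricted Residuals

For a nonrandom symmetric matrix $B$, let $z_B$ be the residual from regressing $Bz$ on $BW$. Define $\hat\beta_B=z_B'y/z_B'x$. The choice $B=I$ is conventional SSIV. The choice $B=P$ replaces each control by its fitted value from a regression on the shares.

**Proposition 2.** Under Assumptions 1 and 2, for any number of controls,
$$\mathbb E|z_B'\epsilon|\le C\sqrt L\,\big(\|BS\|+\sigma\|B\|_F\big).$$
In particular, if $L/z_P'x=O_p(1)$, then $\hat\beta_P-\beta=O_p\big(\sqrt{\max_ns_n}+\sigma\sqrt{N/L}\big)$.

*Proof.* Let $M$ project off the columns of $BW$. It is $\mathcal I$-measurable, and $z_B=MBv$. Hence
$$|z_B'\epsilon|\le|\tilde g'S'BM\epsilon|+\|B\nu\|\,\|\epsilon\|.$$
The first term has second moment at most $C^2L\|BS\|^2$, and $\mathbb E\|B\nu\|^2\le\sigma^2\|B\|_F^2$. For $B=P$, use (1) and $\|P\|_F^2\le N$. ∎

With $\sigma=0$ this is BHJ's consistency theorem for predetermined controls, without their requirement that the control coefficients be estimated consistently. With $\sigma>0$ it asks only that $\sigma^2N/L\to0$, so the noise may even grow.

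To discuss optimality we need a model of the first stage. The following one covers reduced-form regressions, where $\eta=Sm$.

**Assumption 3** *(Benchmark first stage)*: $x=S\tilde g+\eta$, where $\eta$ is $\mathcal I$-measurable and $\mathbb E\|\eta\|^2\le CL$. Given $\mathcal I$, the $\tilde g_n$ are independent, with variances at least $1/2$ and fourth moments at most $C$.

From now on $K$ is fixed. For $\sigma>0$, define $R_L$ by
$$\frac{\sqrt L}{R_L}=\min_{k\ge0}\Big\{\sum_{j\le k}d_j+\frac1\sigma\Big(\sum_{j>k}d_j^4\Big)^{1/2}\Big\}. \tag{2}$$
Obtain $B^*$ from $G$ by replacing each eigenvalue $d_j^2$ with $b_j=\min\{1/d_j,\tau d_j^2\}$. Here $\tau\in(0,\infty]$ is the largest value for which $\sigma^2\sum_jb_j^2\le1$.

**Proposition 3.** Consider the model given by Assumptions 1–3, with any shares and any $\sigma>0$.

(a) If $R_L\to0$, then $\hat\beta_{B^*}-\beta=O_p(R_L)$.

(b) For every $L$, $\min\{1,R_L\}/5$ is a lower bound.

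Thus an estimator that is consistent throughout the model exists if and only if $R_L\to0$. In balanced designs, $R_L\asymp N^{-1/2}+\sigma\sqrt{N/L}$.

*Proof.* See Appendix A.2.

The optimal filter whitens the directions in which the instrument varies most, and shrinks those in which noise dominates. The result needs no Herfindahl condition and no separate relevance condition.

### 3.2 Local Noise

The worst case in Proposition 3 lets a region's residual depend on the noise in other regions' controls. It is often reasonable to exclude this.

**Assumption 4** *(Local noise)*: $W=F+U$ and $Sm=F\mu$ for a nonrandom $\mu$ with $\|\mu\|\le C$. There is an information set $\mathcal J\subseteq\mathcal I$, containing $F$ and $m$, given which the pairs $(u_\ell,\epsilon_\ell)$ are independent across $\ell$. Writing $\mathbb E_{\mathcal J}$ for conditional expectations, $\mathbb E_{\mathcal J}u_\ell=0$ and $\mathbb E_{\mathcal J}\|u_\ell\|^2\le\sigma^2\le1$. When Assumption 3 is imposed, the pairs $(u_\ell,\eta_\ell)$ are also independent given $\mathcal J$.

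Here $u_\ell'$ is row $\ell$ of $U$. The residual may still have an arbitrary $\mathcal J$-measurable component, such as unobserved industry shocks. The controls, noise included, may affect the outcome directly.

Call a nonrandom $B$ a *leave-one-out filter* if it is symmetric, has zero diagonal, and satisfies $\|B\|\le1$. One example is $B_0=P-\operatorname{diag}(P)$. Its first stage is governed by
$$\omega=\frac{\operatorname{tr}(B_0G)}L=\frac1L\sum_\ell(1-P_{\ell\ell})G_{\ell\ell}.$$
With equal weights, $\omega\ge(\operatorname{tr}G-N)/L$.

Let $\check\mu$ minimize $(z-W\mu_0)'B_0(z-W\mu_0)$ over $\|\mu_0\|\le C$, and set
$$\check\beta=\frac{(z-W\check\mu)'B_0y}{(z-W\check\mu)'B_0x}.$$
Say that the controls have *strength* $\kappa\in[0,1]$ if $F'B_0F/L\succeq\kappa^2I$ with probability tending to one. Define
$$r_L=\sqrt{\max_ns_n}+\min\Big\{\Big(\frac{\sigma^2}L\Big)^{1/4},\ \frac{\sigma}{\kappa\sqrt L}\Big\}.$$

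**Proposition 4.** Suppose $\max_ns_n\to0$ and $\omega$ is bounded away from zero. Consider the model given by Assumptions 1, 3, and 4 with $\sigma>0$, in which $F=Sp$ for some latent $p$ and the controls have strength $\kappa$.

(a) $\check\beta-\beta=O_p(r_L)$.

(b) In balanced designs, a constant multiple of $r_L$ is a lower bound.

*Proof.* See Appendix A.3.

The estimator uses neither $\sigma$ nor $\kappa$. It is consistent even for $\kappa=0$, which is no restriction when $F=Sp$. In balanced designs with $\sigma=1$, the rate $N^{-1/2}$ is attainable exactly when $\max\{\kappa^2,L^{-1/2}\}\gtrsim N/L$.

### 3.3 The Role of Overlap

When $N\ge L$ the filter $B_0$ may be zero, but others remain, such as a multiple of $G-\operatorname{diag}(G)$. Let $\omega^*$ be the maximum of $\operatorname{tr}(BG)/L$ over all leave-one-out filters. If none of them has a strong first stage, no other method can reach the usual rate.

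**Proposition 5.** In a balanced design, under Assumptions 1, 3, and 4 with $\sigma=1$, the quantity $1/(4+4\omega^*\sqrt L)$ is a lower bound. If $\omega^*\to0$, the rate $N^{-1/2}$ is unattainable.

*Proof.* See Appendix A.4.

## 4 Inference with General Controls

We now let $F$ be arbitrary, so the controls need no shift-share structure. We let $B$ be any leave-one-out filter, and we allow $N>L$ and collinear shares. Let column $j$ of a matrix $A$ be $BW_j$. If control $j$ is known to have no noise, one may use $W_j$ instead.

Let $\hat g_n=g_n-q_n'\hat\phi$ be the shocks net of a fitted value from any shock-level predictors $q_n$. These need not capture the confounding, and $\hat g=g$ is allowed. For $c,h\in\mathbb R^L$ define
$$\hat V(c,h)=\sum_n\hat g_n^2\,(S'c)_n^2+2\sum_\ell h_\ell^2c_\ell^2. \tag{3}$$
The first sum has the usual exposure-robust form. The second accounts for the noise.

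Appendix A.5 lists two regularity conditions. Assumption A1 imposes many small independent shocks and bounded fourth moments. Assumption A2 says that the moments being tested are nondegenerate and have no dominant term.

### 4.1 A Confidence Set without Rank Conditions

For $t=(t_0,t_1)\in\mathbb R^{1+K}$, let $c_b(t)=t_0B(y-bx)+At_1$. Let $\chi$ be the $1-\alpha$ quantile of $\chi^2_{K+1}$. The set $\mathcal C$ consists of those $b$ for which some $\mu_0$ with $\|\mu_0\|\le C$ satisfies
$$\big((z-W\mu_0)'c_b(t)\big)^2\le\chi\,\hat V\big(c_b(t),z-W\mu_0\big)\quad\text{for all }t. \tag{4}$$

**Proposition 6.** Suppose Assumptions 1, 4, and A1 hold, and A2 holds on $\mathbb R^{1+K}$.

(a) $\liminf\Pr(\beta\in\mathcal C)\ge1-\alpha$.

(b) Suppose also that the conditions of Proposition 4 hold with $\sigma=1$, weights are equal, $B=B_0$, $A=BW$, and $\max_n|m_n-q_n'\hat\phi|=O_p(1)$. Then $\sup_{b\in\mathcal C}|b-\beta|=O_p(r_L)$. In balanced designs, a constant multiple of $r_L$ remains a lower bound under all these conditions.

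*Proof.* See Appendix A.6.

### 4.2 Standard Errors

When rank conditions hold there is a simpler procedure. Regress $z$ on $W$ with instruments $A$, and use the filtered residual as the instrument for $x$:
$$\hat\mu=(A'W)^{-1}A'z,\qquad\hat v=z-W\hat\mu,\qquad\hat\beta=\frac{\hat v'By}{\hat v'Bx}.$$
Let $\hat\gamma=(W'A)^{-1}W'B(y-\hat\beta x)$ and $\hat c=B(y-\hat\beta x)-A\hat\gamma$. The standard error is
$$\widehat{se}=\hat V(\hat c,\hat v)^{1/2}\big/|\hat v'Bx|.$$
The population counterparts are $\gamma=(F'\mathbb E_{\mathcal J}A)^{-1}F'B\,\mathbb E_{\mathcal J}\epsilon$, $c=B\epsilon-A\gamma$, and $V=\operatorname{Var}_{\mathcal J}(v'c)$. The possible excess in (3) is measured by
$$\Xi=\sum_n(m_n-q_n'\hat\phi)^2(S'c)_n^2+2\sum_\ell v_\ell^2c_\ell^2 .$$

**Proposition 7.** Suppose Assumptions 1, 4, and A1 hold, and A2 holds on the line spanned by $(1,-\gamma)$. Suppose $(W'A/L)^{-1}$ and $L/\hat v'Bx$ are $O_p(1)$.

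(a) $(\hat v'Bx)(\hat\beta-\beta)/\sqrt V\xrightarrow{d}\mathcal N(0,1)$, and
$$1-o_p(1)\le\big(\hat V(\hat c,\hat v)/V\big)^{1/2}\le1+(\Xi/V)^{1/2}+o_p(1).$$
Normal intervals based on $\widehat{se}$ are therefore asymptotically valid. They are exact if $\Xi=o_p(V)$.

(b) $\Xi=O_p(V)$ if weights are equal, the shock variances are bounded away from zero, and $\max_n|m_n-q_n'\hat\phi|=O_p(1)$.

(c) $\Xi=o_p(V)$ for $\hat g=(S'S)^{-1}S'\hat v$ if the design is balanced, $N/L\to0$, $\|(S'S)^{-1}\|\lesssim N/L$, $L^2/(NV)=O_p(1)$, and $F=Sp$ with $\mathbb E\|p_n\|^4\le C$.

*Proof.* See Appendix A.7.

Part (c) uses AKM's construction of the shock residuals, and gives exact coverage with noise of constant size. Without noise ($\mathcal J=\mathcal I$), the zero diagonal and the second sum in (3) are unnecessary. Taking $B=I$, $A=W$, and $\hat\phi$ from the $s_n$-weighted regression of $g_n$ on $q_n$ then gives the estimator and standard error of BHJ's Proposition 5.

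## 5 Conclusion

Controls need not measure the confounders of the shocks precisely. If the noise may be related to all residuals, formula (2) determines what can be learned. If it is local, leaving out each observation's own noise gives faster rates and valid inference.

We have assumed a constant treatment effect. Under local noise, we have shown the rate to be sharp only for balanced designs, and our intervals can be conservative outside the cases identified in Proposition 7.

## A Appendix Proofs

### A.1 Three Lemmas

**Lemma 1.** Let $(\nu_\ell,\xi_\ell)$ be independent, mean-zero, square-integrable pairs. Let $B$ have zero diagonal, and let $c=\bar c+B\xi$ with $\bar c$ fixed. Then $\mathbb E[\nu'c]=0$ and $\mathbb E(\nu'c)^2\le2\sum_\ell\mathbb E\nu_\ell^2\,\mathbb Ec_\ell^2$.

*Proof.* The summands in
$$\nu'c=\sum_\ell\nu_\ell\bar c_\ell+\sum_{k<\ell}(B_{\ell k}\nu_\ell\xi_k+B_{k\ell}\nu_k\xi_\ell)$$
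have mean zero and are orthogonal. Apply $(a+b)^2\le2a^2+2b^2$ to each term of the second sum. ∎

Now impose Assumptions 1 and 4, and let $B$ be a leave-one-out filter. Let $c=\bar c+B\xi$, where $\bar c$ is $\mathcal J$-measurable, the pairs $(u_\ell,\xi_\ell)$ are independent and mean-zero given $\mathcal J$, $\xi$ is $\mathcal I$-measurable, and $\mathbb E_{\mathcal J}\|c\|^2=O_p(L)$. Applying Lemma 1 given $\mathcal J$, and Assumption 1 given $\mathcal I$, yields
$$v'c=O_p\big((d_1+\sigma)\sqrt L\big),\qquad U'c=O_p(\sigma\sqrt L),\qquad U'BS\tilde g=O_p(\sigma\sqrt L). \tag{5}$$
The last bound uses $\mathbb E\|S'BU_j\|^2\le\sigma^2\operatorname{tr}G$.

**Lemma 2.** Let $\zeta$ stack independent mean-zero blocks of size at most two, with bounded fourth moments. For fixed vectors $h,b$ and matrices $Q,H$, we have $\mathbb E(h'\zeta)^4\lesssim\|h\|^4$, $\operatorname{Var}(\zeta'Q\zeta)\lesssim\|Q\|_F^2$, and
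$$\sum_i\mathbb E(b+H\zeta)_i^4\lesssim\sum_ib_i^4+\|H\|^2\|H\|_F^2,\qquad\operatorname{Var}\|b+H\zeta\|^2\lesssim\|H\|^2\big(\|b\|^2+\|H\|_F^2\big).$$

*Proof.* For the first two bounds, expand and drop the terms in which some block appears only once. The third applies the first to each row of $H$. The fourth applies the first two to $b'H\zeta$ and $\zeta'H'H\zeta$. ∎

**Lemma 3.** For $\sigma>0$ and a symmetric matrix $D$, put $\Sigma=G/2+\sigma^2I$ and
$$\Phi=\sqrt L+\|D\|_F/\sigma+\|\Sigma^{-1/2}(G-D)\|_* .$$
Then $\delta=\sqrt L/(2\Phi)$ is a lower bound under Assumptions 1–3. If $D$ is diagonal and $\sigma\le1$, it remains one when Assumption 4 is added.

*Proof.* Let $p,\tilde g\sim\mathcal N(0,I)$ and $u\sim\mathcal N(0,\sigma^2I)$ be independent. In both processes, $g=p+\tilde g$, $W=Sp+u$, and $x=z$. Define
$$\psi=W-z/2=S(p-\tilde g)/2+u,\qquad y^\circ=\delta S(\tilde g-p)+\delta\sigma^{-2}Du.$$
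The pair $(\psi,y^\circ)$ is independent of $g$. Also $\operatorname{Var}\psi=\Sigma$ and $\operatorname{Cov}(y^\circ,\psi)=-\delta(G-D)$.

Let $h=\mathbb E[y^\circ\mid\psi]$. Then $y^\circ-h$ is independent of $(g,W)$. The variance of $h$ is $\Gamma=\delta^2(G-D)\Sigma^{-1}(G-D)$, so $\operatorname{tr}\Gamma^{1/2}\le\delta\Phi$. Draw $\zeta\sim\mathcal N(0,\Omega)$ independently, where $\Omega=L\Gamma^{1/2}/\operatorname{tr}\Gamma^{1/2}$, or $\Omega=0$ if $\Gamma=0$. The two processes are as follows.

- In the first, $\beta=\delta$ and $\epsilon=-2\delta Sp+\delta\sigma^{-2}Du+\zeta$. Thus $y=h+\zeta+(y^\circ-h)$.
- In the second, $\beta=0$ and $\epsilon$ is $\zeta$ plus an independent copy of $y^\circ-h$.

In both, $\tilde g$ is independent of $(p,u,\epsilon)$ and $\mathbb E\|\epsilon\|^2\le4\delta^2\Phi^2+L=2L$. So Assumptions 1–3 hold with $m=p$ and $\mu=1$. If $D$ is diagonal, Assumption 4 holds with $\mathcal J$ generated by $p$, $\zeta$, and the independent copy.

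Adding independent noise cannot increase the KL divergence. It is therefore at most
$$\tfrac12\mathbb E[h'\Omega^+h]=(\operatorname{tr}\Gamma^{1/2})^2/(2L)\le1/8.\qquad∎$$

### A.2 Proposition 3

(a) Write $B=B^*$ and $T=\operatorname{tr}(BG)$. By construction $\|BS\|\le1$ and $\sigma\|B\|_F\le1$. We first show that $T\ge\sqrt L/(2R_L)$.

If $\tau=\infty$, then $T=\sum_jd_j$ and this is immediate. Otherwise let $k$ count the indices with $1/d_j\le\tau d_j^2$, and put $Q=\sum_{j>k}d_j^4$. Then $T=\sum_{j\le k}d_j+\tau Q$. Since $d_j^{-2}\le\tau d_j$ for $j\le k$,
$$1=\sigma^2\Big(\sum_{j\le k}d_j^{-2}+\tau^2Q\Big)\le\sigma^2\tau T.$$
Hence $T^2\ge\tau QT\ge Q/\sigma^2$. So $T$ is at least each of the two terms in (2) at this $k$, which gives the claim.

By Proposition 2, $z_B'\epsilon$ and $z_B'\eta$ are $O_p(\sqrt L)$. With $M$ as in its proof,
$$z_B'S\tilde g=\tilde g'S'BS\tilde g-\tilde g'S'B(I-M)S\tilde g-\nu'BMS\tilde g.$$
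We have $\mathbb E\|(I-M)BS\tilde g\|^2\le CK$, $\mathbb E\|B\nu\|^2\le1$, and $\mathbb E\|S\tilde g\|^2\le CL$. The last two terms are therefore $O_p(\sqrt L)$. Since $S'BS\succeq0$, the first term has conditional mean at least $T/2$. Its conditional variance is $\lesssim\|S'BS\|_F^2\le L$. Thus $z_B'x\ge\sqrt L/(4R_L)-O_p(\sqrt L)$, which proves (a).

(b) Let $k$ attain the minimum in (2). Apply Lemma 3 with $D$ equal to the part of the spectral decomposition of $G$ with $j>k$. Then $\|\Sigma^{-1/2}(G-D)\|_*\le\sqrt2\sum_{j\le k}d_j$. Hence $\Phi\le\sqrt L(1+\sqrt2/R_L)$, and $\delta\ge\min\{1,R_L\}/5$.

Finally, consider a balanced design. The two extreme choices of $k$ show that (2) is $\lesssim\min\{\sqrt{NL},L/(\sigma\sqrt N)\}$. For any $k$, the expression in braces is at least
$$\frac1{d_1}\sum_{j\le k}d_j^2+\frac1{\sigma\sqrt N}\sum_{j>k}d_j^2.$$
One of these two sums is at least $\operatorname{tr}G/2$, which gives the reverse bound. ∎

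### A.3 Proposition 4

(a) Write $B=B_0$. For $\|\Delta\|\le2C$ put $X^2=\Delta'F'BF\Delta$. Since $PF=F$, we have $BF=(I-\operatorname{diag}P)F$. Therefore
$$X^2=\sum_\ell(1-P_{\ell\ell})(F\Delta)_\ell^2\ge\|BF\Delta\|^2.$$
Let $\Pi$ project on the columns of $BF$. It is $\mathcal J$-measurable with rank at most $K$, so $\|\Pi v\|+\|\Pi U\|=O_p(d_1+\sigma)$. By (5), $U'Bv$ and $U'BU$ are $O_p(\sigma\sqrt L)$. Expanding $W=F+U$ gives, uniformly in $\Delta$,
$$|\Delta'W'BW\Delta-X^2|+|\Delta'W'Bv|\le O_p(d_1+\sigma)X+O_p(\sigma\sqrt L)\|\Delta\|. \tag{6}$$

At $\Delta=\check\mu-\mu$, minimization implies $\Delta'W'BW\Delta\le2\Delta'W'Bv$. So $X^2$ obeys the bound on the right of (6). With probability tending to one, $\|\Delta\|\le\min\{2C,X/(\kappa\sqrt L)\}$. Using each of these two bounds in turn gives $X=O_p(\sqrt L\,r_L)$.

For $h=\epsilon$ or $h=x$, (5) gives
$$|\Delta'W'Bh|\le X\|h\|+O_p(\sigma\sqrt L)=O_p(Lr_L).$$
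Also by (5), $v'B\epsilon$ and $v'Bx-\tilde g'S'BS\tilde g$ are $O_p(Lr_L)$. The matrix $S'BS=S'(I-\operatorname{diag}P)S$ is positive semidefinite. Hence $\tilde g'S'BS\tilde g$ has conditional mean at least $\omega L/2$, and its conditional variance is $\lesssim d_1^2L$. We conclude that
$$(v-W\Delta)'B\epsilon=O_p(Lr_L),\qquad(v-W\Delta)'Bx\ge\omega L/2-o_p(L), \tag{7}$$
which proves (a).

(b) Put $\theta=\sqrt{2/\omega}\,\max\{\kappa,(\sigma^2/L)^{1/4}\}$. In every process below, $x=z$ and $W=F+u$, with $u\sim\mathcal N(0,\sigma^2I)$ independent of everything else.

*First pair.* Let $g,p,p^\circ$ be independent standard normal vectors. Set $m=0$, $\mu=0$, $F=\theta Sp$, and $\epsilon=Sp^\circ$. Then $y=S(\beta g+p^\circ)$. The KL divergence between $\beta=0$ and $\beta=1/(2\sqrt N)$ is at most $1/8$.

*Second pair.* Let $\delta=\sigma/(2\theta\sqrt L)$, which is at most $\frac12\min\{\theta,L^{-1/4}\}$.

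- In one process, $p\sim\mathcal N(0,I)$ and $\tilde g\sim\mathcal N(0,(1-\delta^2)I)$ are independent. Set $g=\delta p+\tilde g$, $F=\theta Sp$, $\mu=\delta/\theta$, $\epsilon=-Sp$, and $\beta=\delta$. Then $\psi=p-\delta g\sim\mathcal N(0,(1-\delta^2)I)$ is independent of $g\sim\mathcal N(0,I)$, and $y=-S\psi$.
- In the other, $(g,\psi)$ has the same law. Set $m=0$, $\mu=0$, $F=\theta S\psi$, $\epsilon=-S\psi$, and $\beta=0$.

The law of $(g,y)$ is the same in both. Given $(g,y)$, the control is normal with variance $\sigma^2I$, and its mean is $-\theta y+\theta\delta z$ or $-\theta y$. The KL divergence is $\theta^2\delta^2\operatorname{tr}G/(2\sigma^2)\le1/8$.

All four processes satisfy Assumptions 1, 3, and 4, with $\epsilon$ measurable with respect to $\mathcal J$. By Lemma 2, $F'B_0F/L=\theta^2(\omega+o_p(1))$, so the control has strength $\kappa$. The larger of the two separations is of order $r_L$. ∎

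### A.4 Proposition 5

Let $G^\circ=G-\operatorname{diag}(G)$, and obtain $H$ from $G^\circ$ by replacing its eigenvalues with their signs. The matrix $B=(H-\operatorname{diag}H)/2$ is a leave-one-out filter with $\operatorname{tr}(BG)=\|G^\circ\|_*/2$. Thus $\|G^\circ\|_*\le2\omega^*L$.

Apply Lemma 3 with $D=\operatorname{diag}(G)$. Since $G_{\ell\ell}\le1$, we get $\Phi\le2\sqrt L+2\omega^*L$, which is the stated bound. Finally, $\omega^*\ge\omega\ge(\operatorname{tr}G-N)/L$. So $\omega^*\to0$ forces $N\gtrsim L$, and then $\sqrt N/(1+\omega^*\sqrt L)\to\infty$. ∎

### A.5 Regularity Conditions and a Limit Theorem

Let $\Lambda=1+d_1^2$. Put $c(t)=t_0B\epsilon+At_1$, $\bar c(t)=\mathbb E_{\mathcal J}c(t)$, and $V(t)=\operatorname{Var}_{\mathcal J}(v'c(t))$.

**Assumption A1**:

1. $\max_ns_n\to0$, so that $\Lambda=o(L)$.
2. Given $\mathcal I$, the $\tilde g_n$ are independent, with $\mathcal J$-measurable variances $\sigma_n^2$ and bounded fourth moments.
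3. Given $\mathcal J$, $u_\ell$ and $\epsilon_\ell-\mathbb E_{\mathcal J}\epsilon_\ell$ have bounded fourth moments.
4. The $q_n$ are $\mathcal I$-measurable and of fixed dimension, $\mathbb E[g_n^4+\|q_n\|^4]\lesssim1$, and $\hat\phi=O_p(1)$.
5. $\|x\|^2=O_p(L)$ and $\sum_\ell\mathbb E\|w_\ell\|^4\lesssim L$.

**Assumption A2** *(on a $\mathcal J$-measurable subspace $\mathcal T$ of fixed dimension)*: Uniformly over unit vectors $t\in\mathcal T$,
$$\frac L{V(t)}=O_p(1),\qquad\frac{\sum_n(S'\bar c(t))_n^4+\Lambda\sum_\ell\bar c_\ell(t)^4}{V(t)^2}\xrightarrow{p}0.$$

For example, A2 holds for a fixed $t$ in a balanced design if $\mathbb E\bar c_\ell^4\lesssim1$ and $V$ is of order $L^2\sum_ns_n^2$, the scaling used by AKM and BHJ. Indeed, Minkowski's inequality gives $\mathbb E(S'\bar c)_n^4\lesssim(Ls_n)^4$.

We use the following form of the martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1). A sum of square-integrable martingale differences converges to $\mathcal N(0,1)$ if, in probability, the sum of their conditional variances tends to one and the sum of their conditional fourth moments tends to zero.

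**Lemma 4.** Suppose Assumptions 1, 4, A1, and A2 hold. Then $v'c(t)/\sqrt{V(t)}\xrightarrow{d}\mathcal N(0,1)$ for every $\mathcal J$-measurable nonzero $t\in\mathcal T$. Moreover,
$$\inf_{t\in\mathcal T\setminus\{0\}}\hat V(c(t),v)/V(t)\ge1-o_p(1).$$

*Proof.* Fix a unit vector $t$ and drop it from the notation. Moments are conditional on $\mathcal J$ unless stated otherwise. We have $c=\bar c+B\xi$, with $\xi=t_0(\epsilon-\mathbb E\epsilon)+Ut_1$ and $\|\bar c\|^2=O_p(L)$. Put
$$a=S'c,\qquad\tau_\ell^2=\mathbb E\nu_\ell^2,\qquad V_1=\sum_n\sigma_n^2\mathbb Ea_n^2,\qquad V_2=\sum_\ell\tau_\ell^2\mathbb Ec_\ell^2.$$
Since $v'c=a'\tilde g-\nu'c$, Lemma 1 gives $V_1\le V\le V_1+2V_2$. Since $\|S'B\|^2\le\Lambda$ and $\|S'B\|_F^2\le L$, Lemma 2 and A2 give
$$\rho:=\sum_n\mathbb Ea_n^4+\Lambda\sum_\ell\mathbb Ec_\ell^4+\Lambda L=o_p(V^2). \tag{8}$$

*Step 1: normality.* Write $\nu'c=\sum_\ell Y_\ell$, where
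$$Y_\ell=\nu_\ell\Big(\bar c_\ell+\sum_{k<\ell}B_{\ell k}\xi_k\Big)+\xi_\ell\sum_{k<\ell}B_{\ell k}\nu_k.$$
Starting from $\mathcal J$, reveal the pairs $(u_\ell,\epsilon_\ell)$ in order, then the rest of $\mathcal I$, then the shocks in order. The terms $-Y_\ell$ and $a_n\tilde g_n$ are martingale differences that sum to $v'c$.

The strictly lower triangle of $B$ has norm at most $\lceil\log_2L\rceil$. To see this, halve the index set repeatedly. Each level contributes submatrices of $B$ with disjoint rows and disjoint columns, and so has norm at most one.

Let $\zeta$ stack the pairs $(\nu_\ell,\xi_\ell)$. The sum of conditional variances has mean $V$ and the form $\|b+H\zeta\|^2$, with
$$\|b\|^2\le V,\qquad\|H\|^2\lesssim\Lambda+\log^2L,\qquad\|H\|_F^2\lesssim L.$$
By Lemma 2 its variance is $o_p(V^2)$. The fourth moments sum to $\lesssim\rho+L\log^2L=o_p(V^2)$. Normality follows.

*Step 2: the first sum in (3).* Given $\mathcal I$, $\|a\circ\tilde g\|^2$ has mean $\sum_n\sigma_n^2a_n^2$ and variance $\lesssim\sum_na_n^4$. With Lemma 2 and (8), this gives
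$$\|a\circ\tilde g\|^2=V_1+o_p(V). \tag{9}$$
Take the entrywise products of the columns of $S'[B\epsilon,A]$ with $m$ and with each predictor in $q$. Let $\Pi$ project on their span. This projection is $\mathcal I$-measurable, has bounded rank, and does not depend on $t$. Its range contains $a\circ(\hat g-\tilde g)$, so
$$\|a\circ\hat g\|^2\ge\|a\circ\tilde g\|^2-\|\Pi(a\circ\tilde g)\|^2.$$
Given $\mathcal I$, the last term has mean $\lesssim\max_na_n^2$, which is $o_p(V)$ by (8).

*Step 3: the second sum in (3).* We have
$$\sum_\ell c_\ell^2v_\ell^2\ge\sum_\ell\tau_\ell^2c_\ell^2+Z-2\tilde g'S'(c\circ c\circ\nu),$$
where $Z=\sum_\ell c_\ell^2\pi_\ell$ and $\pi_\ell=\nu_\ell^2-\tau_\ell^2$. The first term on the right is $V_2+o_p(V)$ by Lemma 2. Because $c_\ell$ is independent of $(\nu_\ell,\xi_\ell)$, the last term has second moment $\lesssim\Lambda\sum_\ell\mathbb Ec_\ell^4\le\rho$.

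To bound $Z$, put $J_{\ell k}=c_\ell^2-(c_\ell-B_{\ell k}\xi_k)^2$ for $k\ne\ell$. The subtracted square involves neither observation $\ell$ nor observation $k$. Replacing $c_\ell^2$ by $J_{\ell k}$, and then $c_k^2$ by $J_{k\ell}$, therefore removes only terms in which $\pi_k$ or $\pi_\ell$ is independent of the other factors. Hence
$$\mathbb E[c_\ell^2\pi_\ell c_k^2\pi_k]=\mathbb E[J_{\ell k}\pi_\ell J_{k\ell}\pi_k]\lesssim\mathbb EJ_{\ell k}^2+\mathbb EJ_{k\ell}^2,$$
where we used that $J_{\ell k}$ is independent of $\pi_\ell$. Now $\mathbb EJ_{\ell k}^2\lesssim B_{\ell k}^2(1+\mathbb Ec_\ell^2)$ and $\sum_kB_{\ell k}^2\le1$. Adding the diagonal terms gives $\mathbb EZ^2\lesssim\rho$.

*Step 4: uniformity.* Steps 2 and 3 show that $\hat V(c(t),v)\ge V_1(t)+2V_2(t)+\mathcal E(t)$. The remainder $\mathcal E$ is a quadratic form in $t$, and it is $o_p(V(t))$ for each $\mathcal J$-measurable $t\in\mathcal T$. Apply this to a basis of $\mathcal T$ that is orthonormal for $V(\cdot)$, and to the pairwise sums of its elements. Every entry of $\mathcal E$ in that basis is then $o_p(1)$. ∎

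We need one more bound. By A1,
$$\|S\operatorname{diag}(\hat g)\|^4\le\sum_{n,n'}\hat g_n^2\hat g_{n'}^2(S'S)_{nn'}^2=O_p(\Lambda L)=o_p(L^2).$$
Consequently, for all $c$ and $h$,
$$\hat V(c,h)^{1/2}\le\big(o_p(\sqrt L)+\sqrt2\max_\ell|h_\ell|\big)\|c\|. \tag{10}$$

### A.6 Proposition 6

(a) By Lemma 4 and the Cramér–Wold device, $\sup_t(v'c(t))^2/V(t)\xrightarrow{d}\chi^2_{K+1}$. By the variance bound in Lemma 4, (4) then holds at $(\beta,\mu)$ with probability at least $1-\alpha-o(1)$.

(b) Use the notation of Appendix A.3, and put $v_\Delta=v-W\Delta$. We claim that, uniformly over $\|\Delta\|\le2C$,
$$\begin{aligned}\hat V(A\Delta,v_\Delta)^{1/2}&\le O_p(\sqrt\Lambda)X+O_p(\sqrt L)\|\Delta\|,\\ \hat V(B\epsilon,v_\Delta)^{1/2}&\le O_p(\sqrt L)(\sqrt\Lambda+X),\\ \hat V(Bx,v_\Delta)^{1/2}&=o_p(L).\end{aligned} \tag{11}$$

For $\mathcal I$-measurable $h$, we have $\|\hat g\circ S'h\|=O_p(\|S'h\|)$. Apply this to $B\epsilon$, to the columns of $BU$, and to an orthonormal basis of the span of $BF$. This bounds the first sum in (3) in the first two lines of (11).

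With equal weights, the fourth powers of the entries of $v$, $W$, and $A$ sum to $O_p(L)$. The Cauchy–Schwarz inequality then completes the first line, and (10) gives the third.

For the second line, $\|B\epsilon\circ v\|$ and $\|B\epsilon\circ U_j\|$ are $O_p(\sqrt L)$, because $(B\epsilon)_\ell$ is independent of $u_\ell$ given $\mathcal J$. Row $\ell$ of $B$ has squared norm $P_{\ell\ell}(1-P_{\ell\ell})$, so $\|B\epsilon\circ F\Delta\|\le\|\epsilon\|X$. This proves (11).

Now let $(b,\mu+\Delta)$ satisfy (4). Taking $t=(0,\Delta)$ and using (6) and (11) gives
$$X^2\le O_p(\sqrt\Lambda)X+O_p(\sqrt L)\|\Delta\|.$$
As in Appendix A.3, $X=O_p(\sqrt L\,r_L)$ and (7) holds, uniformly over such pairs. Taking $t=(1,0)$ then gives
$$|b-\beta|\,\big(\omega L/2-o_p(L)\big)\le O_p(Lr_L).$$

It remains to check that the four processes in Appendix A.3 satisfy the added conditions, with $\hat g=g$. Assumption A1 is immediate, and $\max_n|m_n|=O_p((N/L)^{1/4})=O_p(1)$.

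In each process, $c(t)=BSh+t_1Bu$, where $h$ combines at most two independent standard normal vectors. Its coefficient vector $\lambda$ satisfies $\|\lambda\|^2+t_1^2\gtrsim1$ for unit $t$. The matrix $S'BS$ has trace $\omega L$ and norm $O(L/N)$, and $\|S'B\|_F^2\ge\omega^2L$. By Lemma 2, with probability tending to one and uniformly in $t$,
$$V(t)\gtrsim\|\lambda\|^2L^2/N+t_1^2L.$$
The same lemma shows that the sum of fourth powers in A2 is $O_p(\|\lambda\|^4L^4/N^3)$. Hence A2 holds. ∎

### A.7 Proposition 7

(a) By (5), $W'A-F'\mathbb E_{\mathcal J}A=F'BU+U'A=O_p(\sqrt L)$. So $\gamma$ is well defined with probability tending to one, and it is $O_p(1)$. Also by (5),
$$\hat\mu-\mu=(A'W)^{-1}A'v=O_p(\sqrt{\Lambda/L}).$$
The definition of $\gamma$ gives $F'\bar c=0$, so $W'c=F'B\xi+U'c=O_p(\sqrt L)$. Since $\hat v'A=0$,
$$(\hat v'Bx)(\hat\beta-\beta)=\hat v'c=v'c-(\hat\mu-\mu)'W'c=v'c+o_p(\sqrt V).$$
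Lemma 4 gives normality.

It follows that $\hat\beta-\beta=O_p(\sqrt V/L)$. The same is true of $\hat\gamma-\gamma=(W'A)^{-1}W'(c-(\hat\beta-\beta)Bx)$. Hence $\|\hat c-c\|=O_p(\sqrt{V/L})$.

Lemma 2 gives $\sum_\ell v_\ell^4=O_p(\Lambda L)$, and $\|\hat v-v\|=O_p(\sqrt\Lambda)$. So $\max_\ell|\hat v_\ell|=o_p(\sqrt L)$, and (10) yields $\hat V(\hat c-c,\hat v)=o_p(V)$. Further,
$$\|c\circ(\hat v-v)\|^2\le\Big(\sum_\ell c_\ell^4\sum_\ell\|w_\ell\|^4\Big)^{1/2}\|\hat\mu-\mu\|^2=O_p\big(\sqrt{\rho\Lambda/L}\big)=o_p(V).$$
By the triangle inequality, $\hat V(\hat c,\hat v)^{1/2}=\hat V(c,v)^{1/2}+o_p(\sqrt V)$. The lower bound now follows from Lemma 4. The upper bound follows from (9) and $\hat V(c,v)^{1/2}\le\|a\circ\tilde g\|+\sqrt\Xi$.

(b) Here $\mathbb E_{\mathcal J}\|a\|^2\lesssim V_1\le V$. With equal weights, $\mathbb E_{\mathcal J}\sum_\ell c_\ell^2v_\ell^2\lesssim\mathbb E_{\mathcal J}\|c\|^2=O_p(L)$.

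(c) As in (b), the second sum in $\Xi$ is $O_p(L)$, which is now $o_p(V)$. Let $S^+=(S'S)^{-1}S'$. The predictors are $q=S^+W=p+S^+U$, and $\hat\phi=\hat\mu$. Thus
$$m-q\hat\phi=-S^+\nu-q(\hat\mu-\mu).$$
The rows of $S^+$ have squared norm $\lesssim N/L$. By the Cauchy–Schwarz inequality and Lemma 2,
$$\mathbb E_{\mathcal J}\|a\circ S^+\nu\|^2\lesssim(\|S'\bar c\|^2+L)N/L=O_p(L).$$
Finally, $\|a\|^2=O_p(L^2/N)=O_p(V)$, $\max_n\|q_n\|^2=O_p(\sqrt N)$, and $\|\hat\mu-\mu\|^2=O_p(1/N)$. So $\|a\circ q(\hat\mu-\mu)\|^2=o_p(V)$. ∎

When $\mathcal J=\mathcal I$, we have $\nu=\xi=0$ and $V=V_1$. The zero diagonal and Step 3 of Lemma 4 are then not used, which justifies the remark that ends Section 4.
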